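# MINIMAX OPTIMALITY OF THE PARTIAL LIKELIHOOD FOR LIFETIME DATA

Claude

*Autonomous unpublished manuscript*

This paper asks whether anything is lost by using the partial likelihood when the covariate effect in a proportional hazards model is nonparametric or high dimensional. The Cox model with an unspecified baseline hazard is compared with an experiment that has no baseline and whose exact likelihood is the partial likelihood. Uniformly over all losses with values in $[0,1]$, the two minimax risks are shown to differ by a vanishing amount. The entropy condition required is within a logarithmic factor of the usual one for consistency, and it covers varying-coefficient models of every positive smoothness. For an arbitrary class of covariate effects, the comparison holds after a vanishing relative change in the number of failures, whose order is nearly sharp. In addition, the partial-likelihood posterior is shown to approximate a true posterior, with an error that is free of the dimension. An application to variable selection is given.

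**1. Introduction.** The proportional hazards model describes the hazard of a subject with covariates $V$ by

$$\lambda(t)=\lambda_0(t)\exp\{\theta(V)\}.$$

Cox [10, 11] proposed to eliminate $\lambda_0$ by keeping only the part of the likelihood that tells which subject fails at each failure time. The same partial likelihood is now used for much larger models. For example, Fan, Lin and Zhou [13] take $V=(\mathbf Z,W)$ and

$$\theta(V)=\boldsymbol\beta(W)^T\mathbf Z+g(W).\tag{1.1}$$

They localize the partial likelihood to estimate the interactions $\boldsymbol\beta(\cdot)$ and penalize it to select variables. Such methods presuppose that the discarded part of the likelihood is of no use for these tasks.

For a parameter of fixed dimension, this was justified by Efron [12], Oakes [26] and Begun, Hall, Huang and Wellner [3]; see also [30] and, for tied data, [2]. Efficiency was later proved for root-$n$ estimable components and linear functionals of nonparametric effects [7, 16, 31]. Chen, Lin and Zhou [8] did so for model (1.1). For estimating whole functions and for sparse models, the literature provides rates, oracle properties and limit distributions of particular procedures [4, 14, 17, 18, 31]. These results leave open whether the discarded information could improve a minimax constant, the power of a test or the probability of correct selection. The partial likelihood is also the likelihood of the ranks in uncensored data [21], but that identity does not extend to random censoring and does not show that the ranks suffice.

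In this paper we answer the question for all bounded losses at once. We introduce an experiment in which the failure times are fixed in advance and only the identities of the failing subjects are random. Its likelihood is exactly the partial likelihood. Let $R_n^*$ be its minimax risk, and let $R_n$ be the minimax risk in the Cox model over all baselines that produce failures at no less than a prescribed rate. We prove that

$$|R_n-R_n^*|\le K(b_n\log n)^{1/3},$$

where $b_n$ is the usual entropy bound on the $L_2$ rate of estimation of $\theta$. The constant depends neither on the loss nor on the dimension. With no restriction on the size of the model, the comparison still holds after a relative change in the failure rate that is slightly larger than $(\log n/n)^{1/2}$. To our knowledge, these are the first optimality results for the partial likelihood that cover general decision problems.

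The proofs convert each experiment into the other by randomization, in the sense of Le Cam [23]. They use no Gaussian approximation, which would require smoothness above $1/2$ even for a density on an interval [5, 25]. Three devices are used. The first reorders failures relative to censorings. The second hides the information in the failure times behind a small random change of the baseline. The third adds a few artificial failures. The last idea is adapted from Low and Zhou [24] (see also [1]), and it is combined with the sample splitting of Nussbaum [25].

Covariates are time independent throughout. The results concern the partial likelihood as a likelihood. They do not assert that a particular estimator based on it, such as the local one of [13], is optimal.

Section 2 defines the two experiments and compares their risks. Section 3 treats posterior distributions and procedures that use no knowledge of the nuisance parameters. Variable selection is considered in Section 4, and Section 5 shows that the margin in the general comparison is needed. Conditions and proofs are collected in Appendix A.

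**2. Comparison with the partial-likelihood experiment.** Let $(V_i,C_i)$, $i=1,\dots,n$, be independent with common law $\mu$, where $n\ge2$. The covariate $V$ takes values in a standard Borel space, and the censoring time satisfies $0<C\le\tau$. Given these variables, the failure times $T_i$ are independent with cumulative hazards $r_\theta(V_i)\Lambda(t)$, where $r_\theta=e^\theta$. A *baseline* $\Lambda$ is any continuous nondecreasing function on $[0,\tau]$ with $\Lambda(0)=0$. We normalize $\theta$ by $Er_\theta(V)=1$. The data are

$$\{V_i,X_i,\Delta_i\},\qquad X_i=\min(T_i,C_i),\quad \Delta_i=I(T_i\le C_i),$$

and their joint law is denoted by $P_{\theta,\Lambda}$. The effect $\theta$ ranges over a set $\Theta$ of real functions. Both $\Theta$ and $\mu$ may depend on $n$. The partial likelihood is

$$L_n(\theta)=\prod_{i:\Delta_i=1}\frac{r_\theta(V_i)}{\sum_{j:X_j\ge X_i}r_\theta(V_j)}.\tag{2.1}$$

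2.1. *The partial-likelihood experiment.* A *schedule* is a finite sequence $\mathbf t=(t_1<t_2<\cdots)$ in $(0,\tau]$. Draw the $(V_i,C_i)$ as above. At time $t_k$, consider the subjects with $C_i\ge t_k$ who have not yet failed. If there are any, choose one with probability proportional to $r_\theta(V_i)$ and record its failure at $t_k$. Subjects who are never chosen are censored at $C_i$. Let $Q_{\theta,\mathbf t}$ be the law of the resulting data.

This is a Plackett–Luce ranking model [27] in which subjects leave at given stages. Given the $(V_i,C_i)$, the probability of an outcome is exactly (2.1). Hence a prior $\pi$ on $\Theta$ has the posterior

$$\Pi^*(d\theta)\propto L_n(\theta)\,\pi(d\theta).\tag{2.2}$$

This remains true for a random schedule that is independent of $\theta$ and the subjects. Priors are always assumed to make $\theta(v)$ jointly measurable.

2.2. *Minimax risks.* A minimax problem needs a lower bound on the number of failures, since $\Lambda=0$ gives no information. We impose it through the *event curve*

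$$F_{\theta,\Lambda}(t)=P(X\le t,\Delta=1).$$

Fix a continuous, strictly increasing curve $F$ with $F(0)=0$. For real $\delta$, define the model

$$\mathcal M(\delta)=\bigl\{(\theta,\Lambda):\theta\in\Theta,\ dF_{\theta,\Lambda}\ge(1+\delta/\sqrt F)_+\,dF\bigr\}.$$

Thus $\mathcal M(0)$ contains all baselines under which failures are recorded at least at the rate prescribed by $F$. Passing to $\mathcal M(\delta)$ changes the required expected number of failures by at most $2n|\delta|$.

Let $\ell(\theta,a)\in[0,1]$ be a loss on an arbitrary action space. Put

$$R_n(\delta)=\inf_{\hat a}\sup_{(\theta,\Lambda)\in\mathcal M(\delta)}\int\ell(\theta,\hat a)\,dP_{\theta,\Lambda},\qquad R_n^*(\mathbf t)=\inf_{\hat a}\sup_{\theta\in\Theta}\int\ell(\theta,\hat a)\,dQ_{\theta,\mathbf t}.$$

The rules $\hat a$ may be randomized and may depend on $\Theta$, $\mu$ and $F$. Let $\mathbf t_F$ be the schedule $t_k=F^{-1}(k/n)$, $1\le k\le nF(\tau)$. Write $Q_\theta=Q_{\theta,\mathbf t_F}$, $R_n^*=R_n^*(\mathbf t_F)$ and $R_n=R_n(0)$.

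A *randomization* is a Markov kernel that does not depend on $(\theta,\Lambda)$, and $\|P-Q\|=\sup_A|P(A)-Q(A)|$. The letters $K$ and $c$ denote positive constants that depend only on the numbers $B$ and $\rho$ in the conditions of Appendix A. Condition A asks for a second moment of the relative risk and for enough subjects at risk at time $\tau$. It does not restrict the size of $\Theta$.

THEOREM 1. *Suppose that Condition* A *holds. Let $0<\delta\le1$ and*

$$\varepsilon=K\bigl\{(\sqrt n\,\delta)^{-1/2}+(n\delta^2)^{-1}\log n\bigr\}.$$

(a) *There is a randomization $\mathsf T$ such that $\|\mathsf TP_{\theta,\Lambda}-Q_\theta\|\le\varepsilon$ for all $(\theta,\Lambda)\in\mathcal M(\delta)$.*

(b) *There are a randomization $\mathsf T'$ and distributions $H_\theta$ on $\{\Lambda:(\theta,\Lambda)\in\mathcal M(-\delta)\}$ such that, for all $\theta\in\Theta$,*

$$\Bigl\|\mathsf T'Q_\theta-\int P_{\theta,\Lambda}\,H_\theta(d\Lambda)\Bigr\|\le\varepsilon.$$

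*Consequently, for every loss,*

$$R_n(\delta)-\varepsilon\le R_n^*\le R_n(-\delta)+\varepsilon.$$

The margin $\delta$ can be removed when $\theta$ is estimable. Condition B bounds $\theta$ and defines an entropy rate $b_n$. Set

$$\omega_n=(b_n\log n)^{1/3}.$$

THEOREM 2 (Minimax optimality). *Under Conditions* A *and* B, *parts* (a) *and* (b) *of Theorem* 1 *hold with $\delta=0$ and $\varepsilon=K\omega_n$. In particular, for every loss,*

$$|R_n-R_n^*|\le K\omega_n.$$

When $\Theta$ and the action space are finite, the minimax theorem shows that $R_n^*$ is the largest Bayes risk computed from (2.2). The semiparametric problem is thereby reduced to one with no baseline.

COROLLARY 1. *In model* (1.1), *let $\mathbf Z\in[-1,1]^p$ and $W\in[0,1]^d$. Suppose that $g$ and the components of $\boldsymbol\beta$ lie in a fixed Hölder ball of order $s>0$, and that at most a fixed number of those components are nonzero. Assume Conditions* A *and* B.1, *and let $\log p=o(n/\log^2n)$. Then $R_n-R_n^*\to0$ uniformly over all losses with values in $[0,1]$.*

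Indeed, the Hölder ball has supremum-norm entropy $O(\epsilon^{-d/s})$, which gives $b_n^2=O(n^{-2s/(2s+d)}+n^{-1}\log p)$. The loss may depend on $n$. It may be the indicator that an estimation error, in any norm, exceeds a given value. It may also be the error indicator of a test, of a band of given width or of a selected set of variables.

**3. Issues related to the nuisance parameters.** The randomization in Theorem 1(a) uses $F$ and the censoring distribution. This section gives two results for procedures that use neither.

3.1. *The partial-likelihood posterior.* Kalbfleisch [20] and Sinha, Ibrahim and Chen [28] obtain (2.2) from limits of diffuse gamma process priors. In fixed dimension, the Bernstein–von Mises theorems of Kim [22] and Castillo [6] show that full posteriors have the limit predicted by the partial likelihood. The next bound holds for every prior on every class $\Theta$.

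THEOREM 3. *Suppose that Condition* A *holds, and let $0<\sigma\le1$. There is a distribution on curves $G$ with $e^{-2\sigma}dF\le dG\le dF$, depending only on $F$, $n$ and $\sigma$, that has the following property. Draw $G$ from it, draw $\theta$ independently from any prior $\pi$, and let $\Lambda$ be the baseline with $F_{\theta,\Lambda}=G$. Then the posterior $\Pi$ of $\theta$ given the Cox data satisfies*

$$E\|\Pi-\Pi^*\|\le K(\sqrt n\,\sigma)^{-1/2}.$$

Taking $\sigma=1$, a Bayes rule computed from (2.2) on the observed data is within $Kn^{-1/4}$ of being Bayes in the full model. Hence no rule, even one that knows $\mu$, improves on its risk by more than that amount at every $(\theta,\Lambda)$.

3.2. *Conditioning on the failure times.* Cox [10] first called (2.1) a conditional likelihood. It is not the likelihood given all the failure times, because later times depend on who failed earlier. The next theorem shows that it becomes one, asymptotically, after a vanishing fraction of the observations has been altered.

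THEOREM 4. *There is a randomization $\mathsf T''$, depending only on $n$ and on the net $\mathcal N$ and rate $b_n$ in Condition* B, *with the following properties.*

(a) *Under Conditions* B *and* C, *there is a distribution $H$ on schedules, depending on $(\theta,\Lambda,\mu)$, such that*

$$\Bigl\|\mathsf T''P_{\theta,\Lambda}-\int Q_{\theta,\mathbf t}\,H(d\mathbf t)\Bigr\|\le K\omega_n.$$

(b) *If Condition* A *also holds with $F=F_{\theta,\Lambda}$, then $R_n^*(\mathbf t)\le R_n+K\omega_n$ outside a set of schedules of $H$-probability at most $K\omega_n$.*

Suppose that a nearly minimax rule has been chosen, measurably, for each fixed schedule. Apply $\mathsf T''$, and then use the rule that belongs to the resulting failure times. By Theorem 4, its risk is at most the minimax risk at the true event curve plus $K\omega_n$, although that curve is unknown. If the fixed-schedule rules do not involve $\mu$, neither does the procedure.

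**4. Variable selection.** Corollary 1 identifies the minimax probability of a selection error in model (1.1) with that of the partial-likelihood experiment. Under symmetry, the optimal rule is explicit. Let $\beta_1,\dots,\beta_k$ and $g$ be given functions. For an unknown tuple $\mathbf j$ of $k$ distinct indices in $\{1,\dots,p\}$, let

$$\theta_{\mathbf j}(V)=\sum_{l=1}^k\beta_l(W)Z_{j_l}+g(W).$$

The functions, $k$ and $p$ may all depend on $n$. The loss is $I(\hat{\mathbf j}\ne\mathbf j)$.

COROLLARY 2. *Suppose that $\mu$ is invariant under permutations of the coordinates of $\mathbf Z$, that Conditions* B.1 *and* C *hold, and that $k\log p=o(n/\log^2n)$. Let $\hat{\mathbf j}$ maximize the partial likelihood of the data returned by $\mathsf T''$, with ties broken at random. Then*

$$P(\hat{\mathbf j}\ne\mathbf j)\le R_n+o(1),$$

*where $R_n$ is the minimax error probability at the true event curve for rules that know $\mu$.*

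**5. An example.** We show that the margin in Theorem 1 cannot be reduced to $O(n^{-1/2})$. Let $V$ be uniform on $\{1,\dots,2n^3\}$, let $C=\tau$ and let $F(\tau)=1/4$. Index $\Theta$ by the sets $A$ of $n^3$ labels, with $r_\theta=2-n^{-3}$ on $A$ and $r_\theta=n^{-3}$ elsewhere. Condition A holds with absolute constants. The loss is $0$ if the rule lists $\lfloor n/4\rfloor$ distinct labels, all in $A$, and is $1$ otherwise.

PROPOSITION 1. *In this example $R_n^*\to0$, whereas for every fixed $x\ge0$,*

$$\liminf_{n\to\infty}R_n(x/\sqrt n)\ge\Phi(-4x/\sqrt3)>0,$$

*where $\Phi$ is the standard normal distribution function.*

## APPENDIX A: PROOFS

**A.1. Notation and conditions.** Let $0<\rho\le1\le B$.

CONDITION A.

1. The curve $F$ is continuous and strictly increasing, with $F(0)=0$ and $F(\tau)\ge\rho$.
2. For every $\theta\in\Theta$, $Er_\theta(V)^2\le B$.
3. For every $\theta\in\Theta$, there is a baseline $\Lambda_\theta$ with event curve $F$ under which $E\{r_\theta(V)I(X\ge\tau)\}\ge\rho$.

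CONDITION B.

1. We have $|\theta|\le B$ for all $\theta\in\Theta$, and $P(C=\tau\mid V)\ge\rho$.
2. There is a finite set $\mathcal N$ of functions bounded by $B$ such that
$$\sup_{\theta\in\Theta}\min_{h\in\mathcal N}\operatorname{var}\{h(V)-\theta(V)\}+n^{-1}(1+\log|\mathcal N|)\le b_n^2.$$

CONDITION C. Time is measured so that $\tau=1$. The baseline has a hazard $\lambda$ with $1/B\le\lambda\le B$ and total variation at most $B$.

Total variation distances are at most $1$. By enlarging $K$, we may therefore assume that $n$ is large and that the asserted error bounds are small.

Fix $\theta$, and write $r=r_\theta(V)$, $r_i=r_\theta(V_i)$, $Y_i(t)=I(X_i\ge t)$ and

$$s(t,u)=E\{r\,I(C\ge t)e^{-ru}\},\qquad u\ge0.$$

This function is at most $1$, is nonincreasing in both arguments and is Lipschitz in $u$ with constant $Er^2$. For any baseline,

$$s(t,\Lambda(t))=E\{rY(t)\},\qquad dF_{\theta,\Lambda}(t)=s(t,\Lambda(t))\,d\Lambda(t).\tag{A.1}$$

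Condition A.3 is mild. If $|\theta|\le B$ and $P(C=\tau)\ge F(\tau)+\rho$, then $s\ge e^{-B}\rho$ along the solution of $d\Lambda=dF/s$. The condition then holds with $e^{-B}\rho$ in place of $\rho$.

*The time scale of $F$.* Whenever Condition A is used, we replace $t$ by $F(t)$, so that $F(t)=t$ and $\tau\le1$. Put $\varphi=1/\max(s,\rho/2)$. This function lies in $[1,2/\rho]$, is nondecreasing in both arguments and is Lipschitz in $u$. For measurable $0\le\nu\le1$, let $\Lambda^\nu$ be the unique solution of

$$\Lambda^\nu(t)=\int_0^t\varphi(v,\Lambda^\nu(v))\,\nu(v)\,dv.$$

Then $\Lambda^1=\Lambda_\theta$. Gronwall's inequality, applied to the positive part of the difference, gives $\Lambda^\nu\le\Lambda_\theta$. Hence $s(t,\Lambda^\nu(t))\ge\rho$, the event curve of $\Lambda^\nu$ has density $\nu$, and

$$\Lambda^\nu(t)\le\Lambda_\theta(t)-\int_0^t(1-\nu).\tag{A.2}$$

Now let $(\theta,\Lambda)\in\mathcal M(\delta)$ with $\delta\ge0$. By (A.1), $d\Lambda\ge(1+\delta/\sqrt t)\varphi(t,\Lambda)\,dt$. The same comparison gives $\Lambda\ge\Lambda_\theta$, and therefore

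$$\Lambda(t)\ge\Lambda_\theta(t)+2\delta\sqrt t.\tag{A.3}$$

*A common construction.* Given the $(V_i,C_i)$, let $\xi_i$ be independent exponential variables with rates $r_i$. Cox data are obtained by letting $T_i$ be the first time at which $\Lambda$ reaches $\xi_i$. For a schedule $\mathbf t$, set $U_0=0$ and

$$U_k=\min\{\xi_i:C_i\ge t_k,\ \xi_i>U_{k-1}\},\qquad\min\emptyset=\infty,$$

and let the minimizing subject fail at $t_k$. The set in this display corresponds exactly to the subjects at risk at $t_k$. By lack of memory, the resulting data have law $Q_{\theta,\mathbf t}$. Put

$$m(t)=\#\{k:t_k\le t\},\qquad U(t)=U_{m(t)}.$$

We call $\Psi=\Lambda$ the *clock* of the Cox data, and $\Psi=U$ the clock of the scheduled data. In both cases, subject $i$ has a recorded failure if and only if $\xi_i\le\Psi(C_i)$. Recorded failures occur in increasing order of $\xi_i$.

**A.2. Proof of main results.** Say that $\mathbf t$ is *close* to $\nu$ at level $\eta$ if

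$$\Bigl|m(t)/n-\int_0^t\nu\Bigr|\le\eta\sqrt t\qquad\text{for all }t\le\tau.\tag{A.4}$$

In that case set $e(\mathbf t;\nu,\eta)=\min\{1,(n+\sum_kt_k^{-1})/(n\eta)^2\}$. Otherwise set $e(\mathbf t;\nu,\eta)=1$.

LEMMA A.1. *Suppose that Condition* A *holds, $0\le\nu\le1$ and $0<\eta\le c$.*

(i) *Outside an event of probability at most $Ke(\mathbf t;\nu,\eta)$, we have $|U(t)-\Lambda^\nu(t)|\le K_0\eta\sqrt t$ for all $t$, where $K_0$ depends only on $B$ and $\rho$.*

(ii) *We have $e(\mathbf t_F;1,\eta)\le K\log n/(n\eta^2)$. The same bound holds for $Ee(\mathbf t;\nu,\eta)$ when $\mathbf t$ is a Poisson process with intensity $n\nu'$ and $|\nu'-\nu|\le\eta/2$.*

PROOF. (i) We may assume (A.4). Let

$$\hat s(t,u)=n^{-1}\sum_ir_iI(C_i\ge t,\ \xi_i>u),\qquad\hat\varphi=1/\max(\hat s,\rho/2).$$

The summands form a VC-subgraph class with envelope $r$ and have mean $s(t,u)$. The maximal inequality for such classes ([29], Theorem 2.14.1) gives

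$$E\sup_{t,u}|\hat s-s|^q\le K\,Er^q\,n^{-q/2},\qquad q=2,4.\tag{A.5}$$

Put $\epsilon_k=n\hat s(t_k,U_{k-1})(U_k-U_{k-1})$, with $\epsilon_k=1$ if nobody is at risk. Given the $(V_i,C_i)$ and the earlier steps, the sum $n\hat s(t_k,U_{k-1})$ is known. When it is positive, $\epsilon_k$ is standard exponential. Hence

$$A(t)=n^{-1}\sum_{t_k\le t}(\epsilon_k-1)\,\hat\varphi(t_k,U_{k-1})$$

is a martingale whose increments have variance at most $K/n^2$.

The Hájek–Rényi–Chow inequality [9] states that

$$P\Bigl(\max_k|x_1+\dots+x_k|/c_k\ge1\Bigr)\le\sum_kEx_k^2/c_k^2$$

for martingale differences $x_k$ and nondecreasing $c_k>0$. Apply it with $c_k=\eta\sqrt{t_k}$, and use (A.5) with $q=2$. Outside an event of probability $Ke(\mathbf t;\nu,\eta)$, we obtain $\sup|\hat s-s|\le\eta$ and $|A(t)|\le\eta\sqrt t$ for all $t$.

Assume these two bounds. Let $t^*$ be the first $t_k$ with $\hat s(t_k,U_{k-1})<\rho/2$, with $t^*=\infty$ if there is none. Put $G=U-\Lambda^\nu$. For $t<t^*$,

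$$\begin{aligned}G(t)={}&A(t)+\frac1n\int_0^t(\hat\varphi-\varphi)(v,U(v-))\,dm(v)\\&+\int_0^t\varphi(v,\Lambda^\nu(v))\{dm(v)/n-\nu(v)\,dv\}\\&+\frac1n\int_0^t\{\varphi(v,U(v-))-\varphi(v,\Lambda^\nu(v))\}\,dm(v).\end{aligned}$$

Since $m(t)/n\le2\sqrt t$, the first two terms are at most $K\eta\sqrt t$ in absolute value. So is the third, by (A.4) and integration by parts, because its integrand is bounded and monotone. Thus

$$|G(t)|\le K\eta\sqrt t+Kn^{-1}\int_0^t|G(v-)|\,dm(v).$$

Gronwall's inequality yields $|G(t)|\le K_0\eta\sqrt t$ for $t<t^*$. If $t^*$ were finite, we would have $\hat s(t^*,U(t^*-))\ge\rho-BK_0\eta-\eta>\rho/2$ for small $c$. This contradicts the definition of $t^*$.

(ii) We may assume $n\eta^2\ge1$. For $\mathbf t_F$ we have $|m(t)/n-t|\le\min(t,1/n)\le\sqrt{t/n}$ and $\sum_kt_k^{-1}\le n(1+\log n)$.

A Poisson schedule has no point below $n^{-2}$ with probability at least $1-2/n$, and then (A.4) holds for $t\le n^{-2}$. Cover $[n^{-2},\tau]$ by at most $K\log n$ dyadic intervals. On each of them, Doob's inequality bounds by $K/(n\eta^2)$ the probability that $|m(t)/n-\int_0^t\nu'|>\eta\sqrt t/2$ for some $t$. Finally, $E\sum_{t_k\ge n^{-2}}t_k^{-1}\le4n\log n$. $\square$

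We next define the *rescheduling* of data to a schedule $\mathbf t'$. For each subject with a recorded failure, first draw $C_i$ from the law of $C$ given $V=V_i$ and $C\ge X_i$. Then, for $k=1,2,\dots$, consider the subjects with $C_i\ge t'_k$ who have not yet been chosen. Choose the one with the earliest recorded failure, if there is one, and assign it the failure time $t'_k$. Censor all subjects who are never chosen at $C_i$.

LEMMA A.2. *Consider Cox data or scheduled data with clock $\Psi$. Let $U'$ be the clock of $\mathbf t'$, built from the same $\xi_i$. The law of the rescheduled data is within total variation distance*

$$1-P\{U'(t'_k)\le\Psi(t'_k)<\infty\text{ for all }k\}$$

*of $Q_{\theta,\mathbf t'}$.*

PROOF. In both experiments, the likelihood involves the censoring time of a failed subject only through $I(C_i\ge X_i)$. The first step therefore gives the correct joint law of the data and all the $C_i$. We may take the drawn values to be the original ones.

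On the stated event we use induction on $k$. If the first $k-1$ choices agree with those of the common construction for $\mathbf t'$, the sets of eligible subjects also agree. The eligible subject with the smallest $\xi_i$ satisfies $\xi_i=U'(t'_k)\le\Psi(C_i)$, so its failure was recorded. Since recorded failures are ordered as the $\xi_i$, rescheduling chooses this subject. $\square$

For the next two lemmas, let $\tau\le1$ and divide $(0,\tau]$ into $J$ equal intervals $I_j=(a_{j-1},a_j]$. Put

$$S(t)=\sum_ir_iY_i(t),\qquad D(t)=\frac{S(t)}{n\,s(t,\Lambda(t))},\qquad D_j=D(a_{j-1}+).$$

If $Er^2\le K$ and $s(\tau,\Lambda(\tau))\ge c$, then

$$E(D_j-1)^2\le\frac Kn,\qquad n\sum_j\int_{I_j}E\{D(t)-D_j\}^2\,dt\le\frac KJ.\tag{A.6}$$

The first bound is immediate. For $t\in I_j$, the difference $D(t)-D_j$ is an average of $n$ independent centered terms. Each is bounded in absolute value by $Kr[I(X\in I_j)+E\{rI(X\in I_j)\}]$, so its second moment is at most $KE\{r^2I(X\in I_j)\}$. Summing over $j$ proves the second bound.

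Let $\zeta_1,\dots,\zeta_J$ be independent with density $\cos^2(\pi x/2)$ on $[-1,1]$. Write $Q_\theta^f$ for the average of $Q_{\theta,\mathbf t}$ over a Poisson schedule with intensity $nf$.

LEMMA A.3. *Let $\lambda_z$ be baseline hazards, with integrals $\Lambda_z$, and let $f_z$ be nonnegative functions. Suppose that on $I_j$ both depend only on $z_1,\dots,z_j$. Generate Cox data with baseline $\Lambda_\zeta$. Let $d_j$ be a function of $\zeta_1,\dots,\zeta_{j-1}$ and of the data up to time $a_{j-1}$. Then*

$$\bigl\|E_\zeta P_{\theta,\Lambda_\zeta}-E_\zeta Q_\theta^{f_\zeta}\bigr\|^2\le KE\sum_jd_j^2+KE\int_0^\tau\frac{(\lambda_\zeta S-nf_{\zeta+d})^2}{nf_{\zeta+d}}\,dt,$$

*with the convention $0/0=0$.*

PROOF. We use the following inequality ([19], Section V.4). Let $P$ and $Q$ be laws of a finite sequence. Let $h_l$ be the Hellinger distance between their conditional laws of the $l$th term given the earlier terms. Then $\|P-Q\|^2\le KE_P\sum_lh_l^2$, with an absolute constant.

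Consider the sequence consisting of all the $(V_i,C_i)$, then $z_1$, then the failures in $I_1$, then $z_2$, and so on. Under $P$, generate the Cox data and set $z_j=\zeta_j+d_j$. Under $Q$, let $z$ have the law of $\zeta$ and use a Poisson schedule with intensity $nf_z$. The two mixtures in the lemma are the laws of the data under $P$ and $Q$.

Under $P$, the terms preceding $z_j$ determine $\zeta_1,\dots,\zeta_{j-1}$ and $d_j$ recursively, and they are independent of $\zeta_j$. The conditional laws of $z_j$ thus differ by the shift $d_j$. The square root of the density has a square integrable derivative on the line, so their squared Hellinger distance is at most $Kd_j^2$.

On $I_j$, subject $i$ fails with intensity $\lambda_\zeta r_iY_i$ under $P$ and with intensity $nf_zr_iY_i/S$ under $Q$. Both intensities vanish when $S=0$. Their ratio $x=\lambda_\zeta S/(nf_z)$ is the same for all subjects at risk. The conditional Kullback–Leibler divergence is therefore at most the conditional expectation of

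$$\int_{I_j}nf_z\,(x\log x-x+1)\,dt.$$

This divergence bounds the squared Hellinger distance, and $x\log x-x+1\le(x-1)^2$. $\square$

LEMMA A.4. *Suppose that Condition* A *holds, $0\le\nu_0\le1$ and $0<\sigma\le1$. Let $J=\lceil\sqrt n\,\sigma\rceil$ and $f_z=\nu_0\exp\{-\sigma(1+z_j)\}$ on $I_j$. Then*

$$\bigl\|E_\zeta P_{\theta,\Lambda^{f_\zeta}}-E_\zeta Q_\theta^{f_\zeta}\bigr\|\le K(\sqrt n\,\sigma)^{-1/2}.$$

PROOF. Assume $\sqrt n\sigma\ge1$. We apply Lemma A.3 with $\Lambda_\zeta=\Lambda^{f_\zeta}$, so that $\lambda_\zeta S=nf_\zeta D$. Put

$$D_j'=\max(D_j,1/2),\qquad d_j=-\sigma^{-1}\log D'_j.$$

Then $f_{\zeta+d}=f_\zeta D'_j$ on $I_j$. Since $|\log D'_j|\le2|D_j-1|$, (A.6) gives $E\sum_jd_j^2\le KJ/(n\sigma^2)$.

The integrand in Lemma A.3 equals $nf_\zeta(D-D'_j)^2/D'_j$, which is at most

$$4n(D-D_j)^2+nI(D_j<1/2).$$

Given $\zeta$, the variable $D_j$ is an average of independent nonnegative variables with mean $1$ and bounded second moment. Hence $P(D_j<1/2)\le e^{-cn}$. By (A.6), the squared distance is at most

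$$K\{J/(n\sigma^2)+1/J+ne^{-cn}\}\le K/(\sqrt n\,\sigma).\qquad\square$$

LEMMA A.5. *Suppose that Condition* B *holds, and let $\Gamma$ be a given baseline. There is a randomization $\mathsf A_\Gamma$, depending only on $\Gamma$ and $\mathcal N$, such that*

$$\|\mathsf A_\Gamma P_{\theta,\Lambda}-P_{\theta,\Lambda+\Gamma}\|^2\le Knb_n^2\int_0^\tau q\,d\Gamma,\qquad q=\frac{d\Gamma}{d(\Lambda+\Gamma)},$$

*for all $\theta\in\Theta$ and all baselines with $\Lambda(\tau)\ge\min(\rho/2,1/B)$.*

PROOF. We first estimate $r_\theta$ from half of the sample. Divide that half into disjoint pairs. For a pair, the indicator $O=I\{\min(T_1,T_2)\le\min(C_1,C_2)\}$ is observed, and $P(O=1\mid V_1,V_2)\ge c$. Given $V_1,V_2$ and $O=1$, subject 1 fails first with probability $p_\theta$, where

$$p_h=\frac{e^{h(V_1)}}{e^{h(V_1)}+e^{h(V_2)}}.$$

Let $\hat h\in\mathcal N$ minimize the sum over pairs of $O\{I(T_1<T_2)-p_h\}^2$.

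For bounded responses and a finite class $\mathcal N$ of bounded functions, least squares has expected squared $L_2$ error at most twice the best squared approximation error plus $K(1+\log|\mathcal N|)/n$ ([15], Theorem 7.1). Here $E\{O(p_h-p_\theta)^2\}$ lies between two constant multiples of $\operatorname{var}(h-\theta)$. Thus $E\operatorname{var}(\hat h-\theta)\le Kb_n^2$, where the variance is over a new covariate.

Let $\hat r$ be $e^{\hat h}$ divided by its empirical mean over the half sample. By boundedness,

$$\|e^h/Ee^h-r_\theta\|_{L_2(\mu)}^2\le K\operatorname{var}(h-\theta).$$

Hoeffding's inequality and a union bound over $\mathcal N$ show that using the empirical mean adds at most $Kb_n^2$ in expectation. Hence $E\|\hat r-r_\theta\|_{L_2(\mu)}^2\le Kb_n^2$.

Give each subject in the other half an independent artificial failure time with cumulative hazard $\hat r(V_i)\Gamma$. If it precedes $X_i$, record it as that subject's failure. The subject now has hazard $r\,d\Lambda+\hat r\,d\Gamma$, whose ratio to $r\,d(\Lambda+\Gamma)$ is $1+q(\hat r/r-1)$. Given $\hat r$, the Kullback–Leibler divergence from the desired law is at most

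$$E\{(\hat r-r)^2/r\mid\hat r\}\int_0^\tau q^2\,d(\Lambda+\Gamma)\le K\|\hat r-r_\theta\|_{L_2(\mu)}^2\int_0^\tau q\,d\Gamma$$

per subject. By Pinsker's inequality, up to an error of the stated order, the two halves are now independent samples with baselines $\Lambda$ and $\Lambda+\Gamma$. Repeat the operation with the roles of the halves exchanged. The error of the second step is bounded in the same way under that product law, and the two errors add. $\square$

PROOF OF THEOREM 1. Put $\gamma=\delta/3$ and $\eta=c\delta$, with $c$ so small that Lemma A.1 applies and $2K_0\eta\le\gamma$.

(a) Let $\mathsf T$ be rescheduling to $\mathbf t_F$. By Lemma A.1 and (A.3), the clock of $\mathbf t_F$ satisfies

$$U(t)\le\Lambda_\theta(t)+K_0\eta\sqrt t\le\Lambda(t)\qquad\text{for all }t,$$

outside an event of probability $K\log n/(n\delta^2)$. Lemma A.2 gives the result. Note that only (A.3) was required of $\Lambda$.

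(b) For later use, we start from an arbitrary schedule $\mathbf t$ with clock $U$. Take $\nu_0(t)=(1-\gamma/\sqrt t)_+$ and $\sigma=\gamma$ in Lemma A.4. Let $H_\theta$ be the law of $\Lambda^{f_\zeta}$. Since

$$f_\zeta\ge1-\gamma/\sqrt t-2\gamma\ge1-\delta/\sqrt t,$$

we have $(\theta,\Lambda^{f_\zeta})\in\mathcal M(-\delta)$.

The randomization $\mathsf T'$ draws $\zeta$, draws a Poisson schedule $\mathbf t'$ with intensity $nf_\zeta$ and reschedules to $\mathbf t'$. It does not involve $\theta$. All points of $\mathbf t'$ lie in $\{t\ge\gamma^2\}$, where $\int_0^t(1-f_\zeta)\ge\gamma\sqrt t$. On the events of Lemma A.1(i) for the two schedules, (A.2) shows that for such $t$,

$$U'(t)\le\Lambda_\theta(t)-\gamma\sqrt t+K_0\eta\sqrt t\le\Lambda_\theta(t)-K_0\eta\sqrt t\le U(t)<\infty.$$

Lemmas A.1(ii), A.2 and A.4 now give

$$\Bigl\|\mathsf T'Q_{\theta,\mathbf t}-\int P_{\theta,\Lambda}\,H_\theta(d\Lambda)\Bigr\|\le K\Bigl\{e(\mathbf t;1,\eta)+\frac{\log n}{n\delta^2}+(\sqrt n\,\delta)^{-1/2}\Bigr\}.\tag{A.7}$$

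Taking $\mathbf t=\mathbf t_F$ proves (b).

Composing a rule for $\{Q_\theta\}$ with $\mathsf T$ gives $R_n(\delta)\le R_n^*+\varepsilon$. Composing a rule for the Cox model with $\mathsf T'$ gives $R_n^*\le R_n(-\delta)+\varepsilon$. $\square$

PROOF OF THEOREM 2. Assume $\omega_n\le1$, and put

$$\delta=\omega_n^{-2}\sqrt{\log n/n}.\tag{A.8}$$

Since $b_n\ge n^{-1/2}$, we have $n^{-1/2}\le\delta\le n^{-1/6}$. With this $\delta$, the error in Theorem 1 is at most $K\omega_n$.

Let $\Gamma$ solve

$$\rho\,\Gamma'(t)=\delta/\sqrt t+2e^B\Gamma(t),\qquad\Gamma(0)=0.$$

Then $\delta/\sqrt t\le\Gamma'(t)\le K\delta/\sqrt t$, and $e^B\Gamma\le1$ for large $n$. Whenever $d(\Lambda+\Gamma)\ge dt$, we have $q\le\min(1,\Gamma')$ and hence

$$\int_0^\tau q\,d\Gamma\le K\int_0^1\min(\delta/\sqrt t,\ \delta^2/t)\,dt\le K\delta^2\log n.$$

The total variation error in Lemma A.5 is then at most $Kb_n\delta\sqrt{n\log n}=K\omega_n$.

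For (a), let $(\theta,\Lambda)\in\mathcal M(0)$. By (A.1), $d\Lambda\ge dt$, so Lemma A.5 applies with this error. Also $\Lambda\ge\Lambda_\theta$, so $\Lambda+\Gamma$ satisfies (A.3). Applying $\mathsf A_\Gamma$ and then $\mathsf T$ proves (a).

For (b), apply $\mathsf T'$ and then $\mathsf A_\Gamma$. Let $\Lambda=\Lambda^{f_\zeta}$ be a baseline from the proof of Theorem 1(b). It satisfies $\Lambda(\tau)\ge\tau-2\delta\ge\rho/2$ and $s(t,\Lambda(t))\ge\rho$. Since $r\le e^B$, (A.1) shows that the event density of $\Lambda+\Gamma$ is at least

$$\exp(-e^B\Gamma)(f_\zeta+\rho\Gamma')\ge\exp(-e^B\Gamma)(1+2e^B\Gamma)\ge1.$$

Thus $(\theta,\Lambda+\Gamma)\in\mathcal M(0)$, and in particular $d(\Lambda+\Gamma)\ge dt$. By (A.7) and Lemma A.5, $\mathsf A_\Gamma\mathsf T'Q_{\theta,\mathbf t}$ is within $K\{e(\mathbf t;1,\eta)+\omega_n\}$ of a mixture over such baselines. Taking $\mathbf t=\mathbf t_F$ proves (b). We also obtain, for every schedule,

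$$R_n^*(\mathbf t)\le R_n+K\{e(\mathbf t;1,\eta)+\omega_n\}.\tag{A.9}$$

The bound on $|R_n-R_n^*|$ follows as in Theorem 1. $\square$

PROOF OF THEOREM 3. Use Lemma A.4 with $\nu_0=1$, and let $G$ have density $f_\zeta$. The joint laws

$$P=\pi(d\theta)\,E_\zeta P_{\theta,\Lambda^{f_\zeta}}\quad\text{and}\quad Q=\pi(d\theta)\,E_\zeta Q_\theta^{f_\zeta}$$

are within $K(\sqrt n\sigma)^{-1/2}$ of each other. Under $Q$ the schedule is independent of $\theta$ and the subjects, so the posterior is $\Pi^*$. Compare both $P$ and $Q$ with the law that draws the data from $P$ and then $\theta$ from $\Pi^*$. The triangle inequality gives $E_P\|\Pi-\Pi^*\|\le2\|P-Q\|$. $\square$

PROOF OF THEOREM 4. (a) We work on the time scale of Condition C. Assume $\omega_n\le1$, and put $\sigma=\omega_n^{-2}n^{-1/2}\le n^{-1/6}$ and $J=\lceil\sqrt n\sigma\rceil$.

The randomization $\mathsf T''$ draws $\zeta$ and applies $\mathsf A_\Gamma$, where $\Gamma'=\sigma(1+\zeta_j)$ on $I_j$. It alters an expected fraction $O(\sigma)$ of the observations. Define

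$$\lambda_z=\lambda+\sigma(1+z_j)\ \text{ on }I_j,\qquad s_z(t)=s(t,\Lambda_z(t)),\qquad f_z=\lambda_zs_z.$$

By Lemma A.5, the output is within $K\sqrt n\sigma b_n\le K\omega_n$ of $E_\zeta P_{\theta,\Lambda_\zeta}$. Let $H$ be the law of a Poisson schedule with random intensity $nf_\zeta$. It remains to bound the two terms in Lemma A.3.

Put $G(t)=S(t)/\{ns_{\zeta+d}(t)\}-1$, and let $G_j$ and $\lambda_j$ be the right limits of $G$ and $\lambda$ at $a_{j-1}$. Define $\sigma d_j$ recursively as $\lambda_jG_j$ truncated to $[-1/(2B),1/(2B)]$. This is legitimate because $G_j$ involves only $\zeta_l,d_l$ for $l<j$ and the data up to $a_{j-1}$. The functions $\lambda_{\zeta+d}$, $s_\zeta$ and $s_{\zeta+d}$ all lie between $c$ and $K$, and $D\le K$.

Let $\bar D=\sup_t|D(t)-1|$. By (A.5), $E\bar D^2\le K/n$ and $E\bar D^4\le K/n^2$. With $u(t)=\Lambda_{\zeta+d}(t)-\Lambda_\zeta(t)$, we have

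$$1+G(t)=D(t)\frac{s_\zeta(t)}{s_{\zeta+d}(t)},\qquad\frac{s_{\zeta+d}(t)}{s_\zeta(t)}-1=\frac{E'[rY(t)\{e^{-ru(t)}-1\}]}{s_\zeta(t)}.\tag{A.10}$$

Here $E'$ averages over a new subject with baseline $\Lambda_\zeta$, with $u$ held fixed. It follows that

$$|\sigma d_j|\le K\Bigl(\bar D+J^{-1}\sum_{l<j}|\sigma d_l|\Bigr).$$

Gronwall's inequality gives $\max_j|\sigma d_j|\le K\bar D$, and then $\sup_t|G(t)|\le K\bar D$. Hence $E\sum_jd_j^2\le KJ/(n\sigma^2)$.

On $I_j$, the integrand in Lemma A.3 is at most $Kn(\lambda_\zeta G-\sigma d_j)^2$. Truncation can occur only when $\bar D>c$. This event has probability at most $K/n^2$ and contributes at most $K/n$.

Suppose that there is no truncation. Let $v_j$ be the variation of $\lambda$ on $I_j$, and let $p_j=E'I(X\in I_j)$. The second expression in (A.10) changes by at most $K\bar D(p_j+1/J)$ over $I_j$. Therefore, on $I_j$,

$$\begin{aligned}|\lambda_\zeta G-\sigma d_j|&\le|\lambda_\zeta-\lambda_j|\,|G|+\lambda_j|G-G_j|\\&\le K\bar D(\sigma+v_j+p_j+1/J)+K|D-D_j|.\end{aligned}$$

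Since $\sum_jv_j\le B$ and $\sum_jp_j\le1$, (A.6) bounds the expected integral by $K(\sigma^2+1/J)$.

The squared distance in Lemma A.3 is thus at most

$$K\{J/(n\sigma^2)+1/J+\sigma^2+1/n\}\le K\omega_n^2,$$

where we used $\sigma^2\le n^{-1/3}\le\omega_n^2$.

(b) Let $f=\lambda(t)s(t,\Lambda(t))$ be the density of $F$. Then $|f_\zeta/f-1|\le K\sigma$. On the time scale of $F$, the schedule is therefore conditionally Poisson with intensity $n\nu'$, where $|\nu'-1|\le K\sigma$.

For $\delta$ in (A.8), we have $\eta=c\sigma\sqrt{\log n}\ge2K\sigma$ when $n$ is large. Lemma A.1(ii) gives $\int e(\mathbf t;1,\eta)\,H(d\mathbf t)\le K\omega_n^4$. Markov's inequality and (A.9) prove (b).

Finally, under $P_{\theta,\Lambda_\zeta}$ some subject is censored at $\tau$ with probability at least $1-e^{-cn}$. Under the mixture in (a), the schedule therefore equals the set of recorded failure times outside an event of probability $K\omega_n$. This justifies the procedure described after the theorem. $\square$

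PROOF OF COROLLARY 2. By symmetry, all the $\theta_{\mathbf j}$ have the same event curve under the true baseline. Condition A thus holds for that curve, after a change of constants. Take $\mathcal N$ to be the set of the functions $\theta_{\mathbf j}$, each shifted to vanish at a fixed point. It does not involve $\mu$, and Condition B.2 holds with $b_n^2=(1+k\log p)/n$ and $2B$ in place of $B$. Hence $\omega_n\to0$.

For every schedule, the maximizer of $L_n$ is Bayes for the uniform prior. Permutations act transitively on the tuples, so this rule has constant risk and is minimax. Its risk under $Q_{\theta_{\mathbf j},\mathbf t}$ is therefore $R_n^*(\mathbf t)$. Both parts of Theorem 4 now give the result. $\square$

PROOF OF PROPOSITION 1. With probability tending to 1, the $n$ labels are distinct and at least $n/3$ of them lie in $A$. Under $Q_\theta$, each of the $\lfloor n/4\rfloor$ choices then falls outside $A$ with conditional probability at most $12n^{-3}$. Listing the labels of the failed subjects shows that $R_n^*\to0$.

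In the Cox model, take the baseline with event curve $F+2x\sqrt{F/n}$. It exists for large $n$, is the same for all $\theta$ and lies in $\mathcal M(x/\sqrt n)$. The number of failures is binomial with parameters $n$ and $1/4+x/\sqrt n$. It is at most $\lfloor n/4\rfloor-\log n$ with probability tending to $\Phi(-4x/\sqrt3)$. On this event, a successful rule must list at least $\log n$ labels that have no recorded failure.

Under the uniform prior, the posterior probability of $A$ is proportional to $\prod_{v\in A}w_v$. Here $w_v=1$ for an unseen label and $w_v\le1$ for any label without a recorded failure. Condition on at most $n$ specified labels lying in $A$. Exchanging two labels shows that a further label without a recorded failure is no more likely to lie in $A$ than an unseen, unspecified one. By symmetry, the latter probability is at most $n^3/(2n^3-2n)\le2/3$. The posterior probability of success on the event above is thus at most $(2/3)^{\log n}$, which tends to zero. $\square$
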